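# Laws of large numbers for the horocycle flow on a regular cover of a compact hyperbolic surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which ergodic invariant Radon measures of the horocycle flow on a regular cover of a compact hyperbolic surface have a generalized law of large numbers. They are exactly the measures which no deck transformation multiplies by a constant other than $1$. Thus the volume has such a law whenever it is ergodic, and no other measure has one when the deck group is virtually nilpotent. Using the Martin boundary of the cover, we show that this uniqueness, discovered by Ledrappier and Sarig for $\mathbb Z^d$-covers, fails for every deck group of exponential growth. It also fails for every deck group with an infinite quotient that is not virtually indicable. For hyperbolic deck groups we express the criterion in terms of the Gromov boundary.

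## 1. Introduction

Let $\Gamma_0$ be a torsion-free cocompact lattice in $G=\mathrm{PSL}_2(\mathbb R)$, and let $\Gamma\lhd\Gamma_0$ be non-trivial and of infinite index. The surface $S=\Gamma\backslash\mathbb H^2$ is a regular cover of a compact surface, with deck group $D=\Gamma_0/\Gamma$. Every infinite finitely generated group arises in this way. We write $x\mapsto xu_s$ for the horocycle flow on $X=T^1S=\Gamma\backslash G$. An *ergodic measure* always means a non-zero Radon measure on $X$ which is invariant and ergodic for this flow.

Every ergodic measure $m$ is infinite, so the frequency of visits to a set of finite measure is zero. Following Aaronson [2], a *generalized law of large numbers* for $m$, or simply a *law*, is a function $\mathcal L:\{0,1\}^{[0,\infty)}\to[0,\infty)$ such that for every Borel set $E$ of finite measure,
$$\mathcal L\big(s\mapsto 1_E(xu_s)\big)=m(E)\qquad\text{for $m$-a.e. }x.$$
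The same $\mathcal L$ must work for all $E$. We call the law *Borel* if it induces a Borel function, for the $L^1_{\rm loc}$ topology, on the a.e.-classes of measurable functions.

There are two evident obstructions to a law, the second a special case of the first:

- *Squashability:* some measurable map $Q$ commutes with the flow and satisfies $Q_*m=cm$ with $c\neq1$.
- *Scaling by a deck transformation:* some $g\in D$ satisfies $g_*m=cm$ with $c\ne1$. We then say that $m$ is *scaled*.

**Known results.** Babillot [5] constructed invariant measures from the conformal measures of $\Gamma$, and Ledrappier and Sarig [14] proved that every ergodic measure is obtained in this way. In particular it has a *dimension* $\delta\ge\delta(\Gamma)$, where $\delta(\Gamma)$ is the critical exponent. The volume has dimension $1$.

For $D=\mathbb Z^d$, Ledrappier and Sarig [13] proved that the volume has a law and that all other ergodic measures are scaled. See [15] for bases with cusps. Sarig [21] put forward this property, that exactly one ergodic measure up to a constant has a law, as a form of unique ergodicity for infinite measures. This raises two questions for a general cover: which ergodic measures have a law, and when is there only one? The laws in [13, 15] come from precise asymptotics of ergodic integrals on abelian covers. As far as we know, no law was known for any measure other than the volume.

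**Laws and deck transformations.** In Section 3 we answer the first question for every cover.

**Theorem 3.1.** *For an ergodic measure $m$ the following are equivalent: (1) $m$ has a Borel law; (2) $m$ has a law; (3) $m$ is not squashable; (4) $m$ is not scaled.*

It follows that almost every ergodic component of the volume has a law. If $D$ is virtually nilpotent, the volume is the only ergodic measure with a law.

The proof goes through self-joinings. Ratner [19] classified joinings for lattices, and Mohammadi and Oh [16] did so for geometrically finite groups. The closest earlier result is that of Pan [17], for the volume on $\mathbb Z$- and $\mathbb Z^2$-covers. Her proof needs recurrence of the geodesic flow, which fails for most of our measures. We use instead the loops of bounded length through every point of $S$, which also underlie the measure classifications in [14, 11].

**Covers with many laws.** Theorem 3.1 turns the second question into one about the action of $D$ on minimal Martin boundaries. A group is *virtually indicable* if some subgroup of finite index maps onto $\mathbb Z$.

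**Theorem 4.1.** *Assume that $D$ has exponential growth, or has an infinite quotient which is not virtually indicable. Then for every $\delta>1$ some ergodic measure of dimension $\delta$ has a Borel law.*

These covers therefore carry uncountably many non-proportional, non-squashable ergodic measures. This happens even when the volume is ergodic, as it is for polycyclic $D$ [10, 14]. If $D$ is linear, elementary amenable or hyperbolic, uniqueness holds if and only if $D$ is virtually nilpotent. We leave the second question open in one case: groups of intermediate growth all of whose infinite quotients are virtually indicable. We do not know whether such groups exist.

**Hyperbolic covers.** If $D$ is hyperbolic and $\delta>\delta(\Gamma)$, the ergodic measures $m_{\delta,\eta}$ of dimension $\delta$ are indexed by the points $\eta$ of the Gromov boundary $\partial D$; see Ancona [3] and Shwartz [22].

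**Theorem 5.1.** *Let $D$ be hyperbolic and let $\delta>\delta(\Gamma)$. Then $m_{\delta,\eta}$ has a law if and only if no element of infinite order in $D$ fixes $\eta$.*

## 2. Preliminaries

### 2.1 The horocycle flow

Put
$$u_s=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad a_t=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad U=\{u_s:s\in\mathbb R\}.$$
We give $G$ a left-invariant Riemannian metric and $X$ the quotient metric, and write $|v|=d(e,v)$. The stabilizer of $x=\Gamma g$ is $\Gamma_x=g^{-1}\Gamma g$. By normality it depends only on $\Gamma_0g$. Fix a compact set $F\subset G$ with $\Gamma_0F=G$.

The group $\Gamma$ acts minimally on $\partial\mathbb H^2=\mathbb R\cup\{\infty\}$. It has no parabolic elements, so the flow has no periodic orbits. Since $X$ has infinite volume, the flow has no invariant probability measure [20].

### 2.2 Conformal measures and positive eigenfunctions

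In the disc model, a finite measure $\nu$ on the circle is *$(\Gamma,\delta)$-conformal* if $d(\nu\circ\gamma)/d\nu=|\gamma'|^\delta$ for all $\gamma\in\Gamma$. This forces $\delta\ge\delta(\Gamma)\ge\frac12$ [23, 7]. In the coordinates (endpoint, geodesic time, horocycle time), $e^{\delta t}d\nu(\xi)\,dt\,ds$ defines an invariant Radon measure $m_\nu$ on $X$. Up to a fixed constant, its projection to $S$ has density
$$h_\nu(z)=\int P(z,\xi)^\delta\,d\nu(\xi),$$
where $P$ is the Poisson kernel. We have $\Delta h_\nu=\lambda h_\nu$ with $\lambda=\delta(\delta-1)$. A positive $\lambda$-eigenfunction is *minimal* if every positive $\lambda$-eigenfunction below it is a multiple of it.

**Theorem 2.1** (Ledrappier–Sarig [14]). *The ergodic measures are the measures $m_\nu$ with $\nu$ extremal. The map $m_\nu\mapsto h_\nu$ is a bijection from the ergodic measures onto the minimal positive eigenfunctions on $S$.*

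These measures are quasi-invariant under the geodesic flow. So they are not carried by a single orbit, and are therefore conservative. If $m$ corresponds to $h$, then $g_*m$ corresponds to $h\circ g^{-1}$. Accordingly we call $h$ *scaled* if $h\circ g^{-1}=ch$ for some $g\in D$ and $c\ne1$.

Fix $o\in S$ and $\lambda$. Let $\mathcal P$ be the set of positive $\lambda$-eigenfunctions with $h(o)=1$. It is a compact metrizable Choquet simplex, and its extreme points form the $G_\delta$ set $\mathcal M$ of minimal functions. Each positive $\lambda$-eigenfunction has a unique representation $h=\int_{\mathcal M}f\,d\sigma_h(f)$, and $\sigma_h$ depends on $h$ linearly and measurably. The group $D$ acts on $\mathcal P$ by
$$g\cdot h=\frac{h\circ g^{-1}}{h(g^{-1}o)}.$$
For $g\in D$ put
$$M_g=\{f\in\mathcal M: g\cdot f=f,\ f(g^{-1}o)>1\},\qquad V_g(h)=\sigma_h(M_g).$$
The scaled elements of $\mathcal M$ are those of $\bigcup_gM_g$.

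**Lemma 2.2.** *The restrictions of $\sigma_h$ and $\sigma_{h\circ g^{-1}}$ to $M_g$ are equivalent. Moreover $V_g(h\circ g^{-1})\ge V_g(h)$, with equality only if $V_g(h)=0$.*

*Proof.* We have $h\circ g^{-1}=\int f(g^{-1}o)\,(g\cdot f)\,d\sigma_h(f)$. The bijection $f\mapsto g\cdot f$ fixes $M_g$ pointwise. Hence on $M_g$ the density of $\sigma_{h\circ g^{-1}}$ with respect to $\sigma_h$ is $f(g^{-1}o)>1$. ∎

### 2.3 Self-joinings

Let $m$ be an ergodic measure and $0<c<\infty$. A *$c$-joining* is a measure on $X\times X$, invariant under the diagonal horocycle flow, whose marginals are $m$ and $cm$. Let $\mathrm{Comm}(\Gamma)$ be the commensurator of $\Gamma$ in $G$.

**Theorem 2.3** (Fisher–Mj–van Limbeek [8]). *An infinite normal subgroup of infinite index in a lattice of $G$ has discrete commensurator.*

Thus $\Gamma_0$ has finite index in $\mathrm{Comm}(\Gamma)$. The next proposition is proved in the appendix.

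**Proposition 2.4.** *Every ergodic $c$-joining is carried by a set $\{(\Gamma g,\Gamma\beta gu_q):g\in G\}$ with $\beta\in\mathrm{Comm}(\Gamma)$ and $q\in\mathbb R$.*

## 3. Laws of large numbers and deck transformations

**Theorem 3.1.** *For an ergodic measure $m$ the following are equivalent: (1) $m$ has a Borel law; (2) $m$ has a law; (3) $m$ is not squashable; (4) $m$ is not scaled.*

We first record two consequences.

**Corollary 3.2.** *Almost every ergodic component of the volume has a Borel law. In particular, the volume has one whenever it is ergodic.*

*Proof.* The ergodic decomposition is given by $\sigma_1$, for $\lambda=0$. By Lemma 2.2, $V_g(1)=0$ for all $g$. ∎

**Corollary 3.3.** *If $D$ is virtually nilpotent, the multiples of the volume are exactly the ergodic measures with a law. If $D$ is a torsion group, every ergodic measure has a law.*

*Proof.* Let $D_0\le D$ be nilpotent of finite index. By [14], the ergodic measures correspond, up to constants, to the homomorphisms $\chi:D_0\to\mathbb R$, with $g_*m=e^{\chi(g)}m$. The volume corresponds to $\chi=0$. For the second claim, an element of finite order scales no measure. ∎

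To prove the theorem we need to know which constants $c$ occur in joinings. The link between such constants and laws goes back to Aaronson [1, 2].

**Proposition 3.4.** *If $m$ has a $c$-joining with $c\neq1$, then $m$ is scaled.*

*Proof.* Let $\mu$ be the joining. It is conservative, since $m$ is. Fix a continuous $\varphi>0$ with $\int\varphi\,dm=1$. Write $\mu$ as an average of ergodic components $\mu_\alpha$ with $\int\varphi(x)\,d\mu_\alpha(x,z)=1$. By Hopf's ratio theorem in each coordinate, almost every $\mu_\alpha$ is a $c_\alpha$-joining, where $c_\alpha=\int\varphi(z)\,d\mu_\alpha(x,z)$. The average of $c_\alpha$ is $c$. So we may assume that $\mu$ is ergodic.

Take $\beta,q$ from Proposition 2.4. After translating the second coordinate we may assume $q=0$. By Theorem 2.3, $\Gamma$ has finitely many conjugates under $\mathrm{Comm}(\Gamma)$. Their intersection $\Gamma_1$ has finite index in $\Gamma$, and $\mathrm{Comm}(\Gamma)$ acts on $\Gamma_1\backslash G$ from the left.

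The map $\Gamma_1g\mapsto(\Gamma g,\Gamma\beta g)$ is the quotient by the finite group $(\Gamma\cap\beta^{-1}\Gamma\beta)/\Gamma_1$. Hence $\mu$ is the image of an ergodic $U$-invariant measure $m_1$ on $\Gamma_1\backslash G$. Both $m_1$ and $c^{-1}\beta_*m_1$ project to $m$, so the sums of their translates by $\Gamma/\Gamma_1$ coincide. By ergodicity, $c^{-1}\beta_*m_1$ is proportional to $\gamma_*m_1$ for some $\gamma\in\Gamma$. The two have the same projection, so they are equal.

Thus $\gamma^{-1}\beta$ multiplies $m_1$ by $c$. Some power $(\gamma^{-1}\beta)^n$ with $n\ge1$ lies in $\Gamma_0$, and it multiplies $m$ by $c^n$. ∎

**Proof of Theorem 3.1.** The implications (1)⇒(2) and (3)⇒(4) are trivial. If $Q$ commutes with the flow and $Q_*m=cm$, then $x$ visits $Q^{-1}E$ exactly when $Qx$ visits $E$. A law then gives $cm(E)=m(E)$. So (2)⇒(3).

Assume (4). Let $\Omega$ and $\Omega^+$ be the Polish spaces of classes of measurable $\{0,1\}$-valued functions on $\mathbb R$ and on $[0,\infty)$, with shifts $\theta_s$. We metrize $\Omega^+$ by $\int_0^\infty e^{-s}|\omega-\omega'|\,ds$, and put $w(\omega)=\int_0^\infty e^{-s}\omega(s)\,ds$.

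For $0<m(E)<\infty$ let $n_E(x)\in\Omega$ be the function $s\mapsto1_E(xu_s)$, and let $\rho_E=(n_E)_*m$. Then $w>0$ holds $\rho_E$-a.e., and $\int w\,d\rho_E=m(E)$. Let $P_E$ be the image on $\Omega^+$ of the probability measure $w\rho_E/m(E)$.

*Step 1: a typical orbit determines $P_E$.* For $\omega\in\Omega^+$ put
$$\Pi(\omega)=\lim_{T\to\infty}\frac{\int_0^Tw(\theta_s\omega)\,\delta_{\theta_s\omega}\,ds}{\int_0^Tw(\theta_s\omega)\,ds}$$
whenever this weak limit of probability measures exists. This is a Borel map on a Borel set. By Hopf's theorem, $\Pi(n_E(x)|_{[0,\infty)})=P_E$ for a.e. $x$.

*Step 2: $P_E$ determines $m(E)$.* Suppose $P_E=P_{E'}$, and let $c=m(E)/m(E')$. The measures $\rho_E$ and $c\rho_{E'}$ agree, and are $\sigma$-finite, on the $\sigma$-algebra of non-negative times. By shift invariance they agree on $\Omega$. Disintegrate $m$ over $n_E$ and over $n_{E'}$:
$$m=\int m_\omega\,d\rho_E(\omega)=\int m'_\omega\,d\rho_{E'}(\omega).$$
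Then $\int m_\omega\times m'_\omega\,d\rho_E(\omega)$ is a $c$-joining. By Proposition 3.4, $c=1$.

*Step 3: measurability.* The sets of finite positive measure form a Polish space for the metric $m(E\triangle E')$. If $\psi$ is Lipschitz on $\Omega^+$ then so is $\psi w$, and therefore
$$\Big|\int\psi w\,d\rho_E-\int\psi w\,d\rho_{E'}\Big|\le C_\psi\, m(E\triangle E').$$
So $E\mapsto P_E$ is continuous. For rational $r>0$, the sets $\{P_E:m(E)<r\}$ and $\{P_E:m(E)\ge r\}$ are analytic, and disjoint by Step 2. By Lusin's separation theorem, some Borel set $B_r$ contains the first and misses the second. Put
$$\mathcal L(\omega)=\inf\{r\in\mathbb Q_{>0}:\Pi(\omega)\in B_r\},$$
and $\mathcal L=0$ where this is undefined or infinite. In particular $\mathcal L(0)=0$, which handles null sets. Then $\mathcal L$ is a Borel law. ∎

## 4. Covers with many laws

**Theorem 4.1.** *Assume that $D$ has exponential growth, or has an infinite quotient which is not virtually indicable. Then for every $\delta>1$ some ergodic measure of dimension $\delta$ has a Borel law.*

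**Corollary 4.2.** *Let $D$ be linear, elementary amenable or hyperbolic. Then exactly one ergodic measure, up to a constant, has a law if and only if $D$ is virtually nilpotent.*

*Proof.* Such a group is virtually nilpotent or has exponential growth; see [24, 6] for the first two classes. Apply Corollary 3.3 and Theorem 4.1. ∎

Throughout this section $\lambda=\delta(\delta-1)>0$. By Theorems 2.1 and 3.1, we must find an unscaled element of $\mathcal M$. For exponential growth we carry out Patterson's construction [18] on the Martin boundary. The resulting measure need not live on $\mathcal M$, and the functionals $V_g$ get around this.

**Proposition 4.3.** *If $D$ has exponential growth, then $\mathcal M$ contains an unscaled function.*

*Proof.* Let $\mathcal G$ be the Green function of $\lambda-\Delta$ on $S$, and put $r(y)=\mathcal G(o,yo)$ for $y\in D\setminus\{e\}$. Since $\int\mathcal G(o,\cdot)\le1/\lambda$, Harnack's inequality gives $\sum_y r(y)<\infty$. It also gives $r(y)\ge e^{-C|y|}$, where $|y|$ is the word length. As $D$ grows exponentially, the series $\sum_y r(y)^t$ has a critical exponent $s\in(0,1]$.

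By Patterson's lemma, there is a non-decreasing slowly varying function $\vartheta>0$ such that the weights $w_t(y)=\vartheta(1/r(y))\,r(y)^t$ are summable for $t>s$ but not for $t=s$. For $t>s$, let $\kappa_t$ be the probability measure on $Do$ proportional to $w_t$. Let $\kappa$ be a limit point of $\kappa_t$, as $t\downarrow s$, in the Martin compactification of $S$. It is carried by the Martin boundary, a closed invariant subset of $\mathcal P$.

Fix $g\in D$. Convergence of $yo$ to a boundary point $h$ means that $\mathcal G(\cdot,yo)/r(y)\to h$. In that case $r(gy)/r(y)\to h(g^{-1}o)$, and so $w_t(gy)/w_t(y)\to h(g^{-1}o)^s$ as $yo\to h$ and $t\downarrow s$. It follows that
$$d(g^{-1}_*\kappa)(h)=h(g^{-1}o)^s\,d\kappa(h).$$
Since $V_g$ is homogeneous of degree one,
$$\int V_g(h\circ g^{-1})^s\,d\kappa(h)=\int V_g(g\cdot h)^s\,h(g^{-1}o)^s\,d\kappa(h)=\int V_g(h)^s\,d\kappa(h)\le1.$$
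By Lemma 2.2, $V_g(h)=0$ for $\kappa$-a.e. $h$. So some $h$ has $V_g(h)=0$ for all $g\in D$, and $\sigma_h$-a.e. $f$ is unscaled. ∎

For subexponential growth the exponent $s$ vanishes, and we argue differently. The first step is a variant of Avez's entropy argument [4, 10].

**Lemma 4.4.** *If $D$ has subexponential growth, every non-empty closed invariant set $\mathcal P_0\subset\mathcal P$ meets $\mathcal M$.*

*Proof.* Suppose not. We may assume that $D$ acts minimally on $\mathcal P_0$. The compact sets
$$E_j=\{\tfrac12(h_1+h_2):h_1,h_2\in\mathcal P,\ \mathrm{dist}(h_1,h_2)\ge1/j\}$$
cover $\mathcal P_0$. By Baire's theorem and minimality, finitely many translates of one $E_j$ cover $\mathcal P_0$. Fix $h\in\mathcal P_0$. Then there is $R$ such that
$$\text{every }x\in S\text{ is within $R$ of a point }go\text{ with }g^{-1}\cdot h\in E_j.\tag{1}$$

Let $p_n$ be the kernel of $e^{n(\Delta-\lambda)}$. For $f\in\mathcal P$, the functions $q^f_n(x,y)=p_n(x,y)f(y)/f(x)$ are the transition densities of a Markov chain. The Gaussian upper bound and Harnack's inequality give $q_1^f(x,y)\le Ce^{-d(x,y)^2/C}$, uniformly in $f$. Hence, for $n\ge1$,
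$$q_n^f\le C,\qquad\int d(o,y)\,q_n^f(o,y)\,dy\le Cn.\tag{2}$$
Writing $\mathrm{KL}$ for relative entropy, put
$$I_n(x,h)=\int\mathrm{KL}\big(q_n^f(x,\cdot)\,\|\,q_n^h(x,\cdot)\big)\,\frac{f(x)}{h(x)}\,d\sigma_h(f).$$

We first bound $I_n$ from below. If $h'=\frac12(h_1+h_2)$ with $h_1,h_2$ as in the definition of $E_j$, convexity of relative entropy gives
$$I_1(x,h')\ge\sum_{i=1,2}\frac{h_i(x)}{2h'(x)}\,\mathrm{KL}\big(q_1^{h_i}(x,\cdot)\,\|\,q_1^{h'}(x,\cdot)\big).$$
The right side is positive and lower semicontinuous in $(x,h_1,h_2)$. So it is at least some $c>0$ when $d(o,x)\le R$. Since $I_1(gx,g\cdot h)=I_1(x,h)$, (1) gives $I_1(x,h)\ge c$ for all $x$. As $q_n^f(o,y)/q_n^h(o,y)=f(y)/h(y)$, the Markov property yields
$$I_{n+1}(o,h)-I_n(o,h)=\int q_n^h(o,x)\,I_1(x,h)\,dx\ge c.$$
Thus $I_n(o,h)\ge cn$.

On the other hand, write $q=q_n^h(o,\cdot)$. By (2) and Jensen's inequality, for every $\varepsilon>0$,
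$$I_n(o,h)\le\log C-\int q\log q\le\log C+C\varepsilon n+\log\int_Se^{-\varepsilon d(o,y)}\,dy.$$
The last integral is finite by subexponential growth. Taking $\varepsilon<c/C$ gives a contradiction. ∎

The next proof uses uniformly recurrent subgroups [9] and the order on them from [12]. If all minimal functions were scaled, every uniformly recurrent subgroup of infinite index could be enlarged. We show that this is impossible.

**Proposition 4.5.** *If $D$ has subexponential growth and is not virtually indicable, then $\mathcal M$ contains an unscaled function.*

*Proof.* Let $\mathcal S\subset\{0,1\}^D$ be the space of subgroups of infinite index, with $D$ acting by conjugation. It is compact, because subgroups of finite index are finitely generated.

The stabilizer $D_h$ of any $h\in\mathcal P$ belongs to $\mathcal S$. Otherwise the homomorphism $g\mapsto\log h(g^{-1}o)$ on $D_h$ would be trivial. Then $h$ would descend to a compact surface, which is impossible for $\lambda>0$.

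Enumerate $D=\{g_1,g_2,\dots\}$ and put $\psi(H)=\sum_i2^{-i}1_H(g_i)$. For a minimal closed invariant set $\mathcal Y\subset\mathcal S$, let $\Psi(\mathcal Y)$ be the maximum of $\int\psi$ over the invariant probability measures on $\mathcal Y$. Since $D$ is amenable, such measures exist, and they lift through continuous equivariant surjections of compact spaces.

For two such sets, write $\mathcal Y\preceq\mathcal Y'$ if $\{(H,H')\in\mathcal Y\times\mathcal Y':H\subset H'\}$ is non-empty. This set then projects onto both factors. So $\preceq$ is transitive and $\Psi$ is monotone.

Choose $\mathcal Y_1\preceq\mathcal Y_2\preceq\cdots$ such that $\Psi(\mathcal Y_{n+1})\ge\Psi(\mathcal Y')-1/n$ for all $\mathcal Y'\succeq\mathcal Y_n$. The sets $\{H'\in\mathcal S:H'\text{ contains a member of }\mathcal Y_n\}$ are compact, invariant and decreasing. Let $\mathcal Y$ be a minimal subset of their intersection. Then $\mathcal Y\succeq\mathcal Y_n$ for all $n$, and so
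$$\Psi(\mathcal Y')=\Psi(\mathcal Y)\quad\text{for all }\mathcal Y'\succeq\mathcal Y.\tag{3}$$

For $H\in\mathcal S$ the surface $H\backslash S$ is non-compact, so it carries a positive $\lambda$-eigenfunction [23]. Hence the compact invariant set
$$\{(H,h)\in\mathcal Y\times\mathcal P:h\circ\gamma=h\text{ for all }\gamma\in H\}$$
is non-empty. Let $\mathcal Z$ be a minimal subset of it. By Lemma 4.4, the points of $\mathcal Z$ with $h\in\mathcal M$ form a non-empty invariant $G_\delta$ set, which is therefore dense.

Suppose that every element of $\mathcal M$ is scaled. Then this dense $G_\delta$ set is covered by the countably many closed sets $\{g\cdot h=h,\ h(g^{-1}o)\ge1+1/j\}$. By Baire's theorem, there are $g\in D$ and a non-empty open set $O\subset\mathcal Z$ such that $g\in D_h\setminus H$ for all $(H,h)\in O$.

Consider the triples $(H,h,H')\in\mathcal Z\times\mathcal S$ such that $H\subset H'$, and such that $\gamma g\gamma^{-1}\in H'$ for every $\gamma\in D$ with $(H,h)\in\gamma O$. They form a closed invariant set, which contains $(H,h,D_h)$ for all $(H,h)\in\mathcal Z$. Let $\mathcal W$ be a minimal subset of it, and let $\mathcal Y'\succeq\mathcal Y$ be its projection to the last coordinate.

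Lift a measure realizing $\Psi(\mathcal Y)$ to an invariant measure on $\mathcal W$. The lift has full support. We have $\psi(H')\ge\psi(H)$ on $\mathcal W$, with strict inequality on the non-empty open set lying over $O$. So $\Psi(\mathcal Y')>\Psi(\mathcal Y)$, contradicting (3). ∎

**Proof of Theorem 4.1.** By Proposition 4.3 we may assume that $D$ has subexponential growth, and that $D/N$ is infinite and not virtually indicable. Proposition 4.5, applied to the cover $N\backslash S$, gives a minimal $\lambda$-eigenfunction on $N\backslash S$ which is not scaled by $D/N$. Let $h$ be its lift to $S$. It suffices to show that $V_g(h)=0$ for each $g\in D$.

If $h\circ g^{-1}$ is proportional to $h$, then the two are equal, and Lemma 2.2 applies. Otherwise, consider their infimum in the lattice of non-negative $\lambda$-eigenfunctions. It is $N$-invariant, so it descends to a common minorant of two non-proportional minimal functions on $N\backslash S$. Hence it vanishes, which means that $\sigma_h\perp\sigma_{h\circ g^{-1}}$. These measures are equivalent on $M_g$, so again $V_g(h)=0$. ∎

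## 5. Hyperbolic covers

Assume that $D$ is hyperbolic. Then $S$ is Gromov hyperbolic and $\partial S=\partial D$. Let $\delta>\delta(\Gamma)$. Shwartz [22] proved that the extremal $(\Gamma,\delta)$-conformal measures correspond bijectively, up to constants, to the points $\eta\in\partial D$. The measure $\nu_\eta$ is characterized by the property that, for $\nu_\eta$-a.e. $\xi$, the geodesic rays ending at $\xi$ project to paths in $S$ converging to $\eta$. We write $m_{\delta,\eta}=m_{\nu_\eta}$.

**Theorem 5.1.** *Let $D$ be hyperbolic and let $\delta>\delta(\Gamma)$. Then $m_{\delta,\eta}$ has a law if and only if no element of infinite order in $D$ fixes $\eta$.*

In particular, for non-elementary $D$, all but countably many of the continuum of measures $m_{\delta,\eta}$ have a law.

*Proof.* By the characterization above, $g_*m_{\delta,\eta}$ is proportional to $m_{\delta,g\eta}$. So an element which scales $m_{\delta,\eta}$ has infinite order and fixes $\eta$.

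Conversely, let $g$ have infinite order and fix $\eta$. Let $h\in\mathcal M$ correspond to $m_{\delta,\eta}$, so that $h\circ g^{-1}=ch$ for some $c$. The bottom of the spectrum of $-\Delta$ on $S$ is $\delta(\Gamma)(1-\delta(\Gamma))$ [23], which exceeds $-\lambda$. Therefore Ancona's theorem [3] applies to $\lambda-\Delta$. It identifies $\mathcal M$ equivariantly with $\partial S$. It also gives $\mathcal G(x,y)\le C\,\mathcal G(x,o)\,\mathcal G(o,y)$ when $x,y$ are far from $o$ and a geodesic joining them passes within a fixed distance of $o$.

The point of $\partial S$ corresponding to $h$ is fixed by $g$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that it is $\lim g^no$. Then, for large $j$,
$$c^j=h(g^{-j}o)=\lim_{n\to\infty}\frac{\mathcal G(g^{-j}o,g^no)}{\mathcal G(o,g^no)}\le C\,\mathcal G(g^{-j}o,o).$$
The right side tends to $0$, by Harnack's inequality and the square integrability of $\mathcal G(\cdot,o)$ away from $o$. So $c<1$, and the measure is scaled. Now apply Theorem 3.1. ∎

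## Appendix A. Self-joinings of the horocycle flow

Let $\mu$ be an ergodic $c$-joining. For a point $y$ of $X$ or $X\times X$, let $N_y(I,B)$ be the Lebesgue measure of $\{s\in I:yu_s\in B\}$.

### A.1 The ratio ergodic theorem on windows

Let $T=e^t\ge1$ and $\ell=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_{xa_t}$. Then $\hat\ell=a_t\ell a_{-t}$ lies in $\Gamma_x$, and acts on $\mathbb R\cup\{\infty\}$ by $\tau(s)=T\ell(s/T)$. With $j=cs/T+d\neq0$, matrix multiplication gives
$$\hat\ell u_s=u_{\tau(s)}\,p(s),\qquad p(s)=\begin{pmatrix}1/j&0\\c/T&j\end{pmatrix},\qquad\tau'(s)=j^{-2}.\tag{4}$$
In particular $xu_s=xu_{\tau(s)}p(s)$.

**Lemma A.1.** *Let $J$ be a compact interval, $I$ a non-empty open interval and $K\subset X$ a compact set. There are $C$ and a compact set $K'$ such that $N_x(TJ,K)\le C\,N_x(TI,K')$ for all $x\in X$ and $T\ge1$.*

*Proof.* By minimality, for each $(g,r)\in F\times J$ some $\gamma\in\Gamma$ satisfies $g^{-1}\gamma g(r)\in I$. The same $\gamma$ works on a compact neighbourhood of $(g,r)$, and finitely many of these cover $F\times J$. Hence, for all $x$ and $t$, the interval $J$ is covered by boundedly many intervals, each mapped into $I$ by some $\ell\in\Gamma_{xa_t}$. The entries of $\ell$, and $|cr+d|^{\pm1}$ on the interval, are bounded independently of $x$ and $t$. So the matrices $p(s)$ in (4) stay in a fixed compact set $A\subset G$. Take $K'=KA^{-1}$ and change variables by $\tau$. ∎

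Let $\mathcal I_R$ be the family of intervals in $[-R,R]$ of length at least $1/R$. The next lemma plays the role of the window properties in [16, 17].

**Lemma A.2.** *Let $B,B'\subset X\times X$ have finite measure, with $\mu(B')>0$. For $\mu$-a.e. $y$ and every $R\ge1$,*
$$\frac{N_y(TI,B)}{N_y(TI,B')}\longrightarrow\frac{\mu(B)}{\mu(B')}\qquad(T\to\infty),$$
*uniformly in $I\in\mathcal I_R$. The same holds for $(X,m)$.*

*Proof.* We identify a set $K\subset X$ with $K\times X$, so the last claim is a special case of the first. Fix a compact $K$ with $m(K)>0$. The function $n(T)=N_y([-RT,RT],K)$ increases to infinity for a.e. $y$. Apply Hopf's theorem in both time directions and subtract. For each $B$ of finite measure and a.e. $y$, we get
$$N_y(TI,B)=\frac{\mu(B)}{m(K)}N_y(TI,K)+o(n(T)),\tag{5}$$
uniformly in $I\subset[-R,R]$.

Every $I\in\mathcal I_R$ contains one of finitely many fixed open intervals. So Lemma A.1 gives $C$ and $K'$ with $n(T)\le C\,N_y(TI,K')$ for all $I\in\mathcal I_R$. By (5) for $K'$, the ratio $N_y(TI,K)/n(T)$ is bounded below for large $T$. The error term in (5) is therefore negligible. ∎

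### A.2 Finiteness of the fibres

Here we follow Ratner's shearing argument [19]; see also [16, 17]. Put $U_\rho=\{u_q:\rho/2\le|q|\le\rho\}$.

**Lemma A.3.** *Given $\rho,\eta,L_0>0$, there is $\varepsilon>0$ with the following property. If $v=\begin{pmatrix}a&b\\c&d\end{pmatrix}\notin U$ and $|v|<\varepsilon$, then there is $L\ge L_0$ such that:*

1. *$|a-d|\le8\rho/L$ and $|c|\le8\rho/L^2$;*
2. *for $r\in[\frac{15}{16}L,L]$, the element $u_{-r}vu_r$ is within $\eta$ of $U_\rho$.*

*Proof.* Represent $v$ by a matrix near the identity. We have
$$u_{-r}vu_r=\begin{pmatrix}a-cr&q(r)\\c&d+cr\end{pmatrix},\qquad q(r)=b+(a-d)r-cr^2.\tag{6}$$
The polynomial $q$ is not constant. Let $L$ be the first positive time at which $|q|=\rho$. Then $L\to\infty$ as $v\to e$. Markov's inequality for polynomials gives $|q'|\le8\rho/L$ on $[0,L]$. This proves (1), and shows that $|q|\ge\rho/2$ on $[\frac{15}{16}L,L]$. By (1), the other entries in (6) tend to those of the identity as $v\to e$, uniformly on $[0,L]$. ∎

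Write $\mu=\int\delta_x\times\mu_x\,dm(x)$, where the $\mu_x$ are probability measures.

**Lemma A.4.** *There is $k$ such that a.e. $\mu_x$ is uniformly distributed on a set $\Phi(x)$ of $k$ points.*

*Proof.* Fix a continuous $\varphi>0$ with $\int\varphi\,dm=1$. Let $Y_0$ be the conull set of points $y=(x,z)$ such that
$$\frac{\int_0^T\psi(yu_s)\,ds}{\int_0^T\varphi(xu_s)\,ds}\to\mu(\psi)\quad\text{for all }\psi\in C_c(X\times X).$$
If $(x,z)$ and $(x,zu_q)$ both lie in $Y_0$, then $\mu$ is invariant under $(e,u_q)$. So almost all its conditional measures are $u_q$-invariant. For $q\ne0$, averaging one of them would give a $U$-invariant probability measure. Hence $q=0$.

Take compact sets $K\subset X$ and $Q\subset Y_0\cap(K\times X)$ with $\mu(Q)>\frac34m(K)$. By compactness there is $\eta>0$ such that $Q\cap Q\cdot(e,w)=\varnothing$ for all $w$ within $\eta$ of $U_1$. Let $Y_n$ be the set of $y=(x,z)\in Y_0$ such that
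$$N_y([\tfrac{15}{16}L,L],Q)>\tfrac12N_x([\tfrac{15}{16}L,L],K)\quad\text{for all }L\ge n.$$
By Lemma A.2, $\bigcup_{n\ge1} Y_n$ is conull.

Take $\varepsilon$ from Lemma A.3 for $(1,\eta,n)$. Suppose that $(x,z),(x,zv)\in Y_n$ with $0<|v|<\varepsilon$. Then $v\notin U$; let $L$ be as in that lemma. Both orbits lie in $Q$ at some common time in $[\frac{15}{16}L,L]$, which contradicts the choice of $\eta$. So the fibres of $Y_n$ are $\varepsilon$-separated, and a.e. $\mu_x$ is purely atomic. Finally, the invariant function $(x,z)\mapsto\mu_x(\{z\})$ is a.e. constant. ∎

After a change on a null set, $\Phi$ is Borel and satisfies $\Phi(xu_s)=\Phi(x)u_s$ for all $s$ and all $x$ in an invariant conull set $X_0$.

### A.3 Proof of Proposition 2.4

The main step is to show that a bounded loop at $xa_t$ almost preserves the set $\Phi(x)a_t$.

**Lemma A.5.** *For a.e. $x$ the following holds. Let $t_i\to\infty$, and let $\ell_i\in\Gamma_{xa_{t_i}}$ converge to an element of $G$ which does not fix $\infty$. Then for every $z\in\Phi(x)$,*
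$$\mathrm{dist}\big(za_{t_i}\ell_i,\ \Phi(x)a_{t_i}\big)\to0.$$

*Proof. Choice of constants.* Let $K\subset X_0$ be a compact set of positive measure on which $\Phi$ is continuous. The points of $\Phi(y)$ are uniformly separated for $y\in K$, and the flow has no periodic orbits. So there are $\rho,\eta>0$ such that
$$\mathrm{dist}(zw,\Phi(y))>\eta\quad\text{for }y\in K,\ z\in\Phi(y)\text{ and $w$ within $\eta$ of }U_\rho.\tag{7}$$
Let $K^+$ be the closed $\varepsilon_1$-neighbourhood of $K$, with $\varepsilon_1$ so small that $m(K^+\setminus K)<\frac14m(K)$. By Lemma A.2, there are $L_0$ and $Y\subset K$ with $m(K^+\setminus Y)<\frac13m(Y)$ such that
$$N_y(LI,K^+\setminus K)<\tfrac12N_y(LI,K)\quad\text{for }y\in Y,\ L\ge L_0,\ I\in\mathcal I_{32}.\tag{8}$$
Take $\varepsilon<\eta$ from Lemma A.3 for $(\rho,\eta,L_0)$. Choose $\varepsilon_2<\min(\varepsilon_1,\varepsilon/2)$ so that points of $K$ at distance at most $\varepsilon_2$ have $\Phi$-images at Hausdorff distance less than $\varepsilon/2$. Let $x\in X_0$ satisfy Lemma A.2 for the sets $K^+\setminus Y$ and $Y$.

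Let $(c,d)$ be the bottom row of $\lim\ell_i$. Since $c\ne0$, there is $r_0$ with $cr_0+d=1$. Put $T=e^{t_i}$, and let $\hat\ell,\tau,p$ be associated with $\ell_i$ by (4). There is $\kappa>0$ such that for all large $i$,
$$\tfrac12\le\tau'(s)\le2,\qquad|p(s)|\le\varepsilon_2\qquad\text{for }s\in J:=T[r_0,r_0+2\kappa].$$

*Matching return times.* Let $B$ be $Y$ or $K$. Let $W\subset J$ be an interval such that
$$N_x(W',K^+\setminus B)<\tfrac12N_x(W',B)\quad\text{for }W'=W\text{ and for }W'=\tau W.\tag{9}$$
We claim that $xu_s$ and $xu_{\tau(s)}$ both lie in $B$ for some $s\in W$. These two points are $\varepsilon_2$-close. If the claim fails, then whenever one of them lies in $B$, the other lies in $K^+\setminus B$. This gives the contradiction
$$N_x(W,B)\le2N_x(\tau W,K^+\setminus B)<N_x(\tau W,B)\le2N_x(W,K^+\setminus B)<N_x(W,B).$$
At such a time $s$ we have $z\hat\ell u_s=zu_{\tau(s)}p(s)$ with $zu_{\tau(s)}\in\Phi(xu_{\tau(s)})$. Therefore
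$$\mathrm{dist}(z\hat\ell u_s,\Phi(xu_s))<\varepsilon.\tag{10}$$

*Persistence of a match.* For large $i$, (9) holds with $B=Y$ and $W=T[r_0,r_0+\kappa]$, by the choice of $x$. We obtain $s_0\in W$ with $xu_{s_0},xu_{\tau(s_0)}\in Y$. By (10),
$$z\hat\ell u_{s_0}=z'u_{s_0}v\quad\text{for some }z'\in\Phi(x)\text{ and }|v|<\varepsilon.$$
If $v\notin U$, let $L$ be given by Lemma A.3. We claim that $L>\kappa T$.

Otherwise the interval $W_1=s_0+[\frac{15}{16}L,L]$ lies in $J$, and $\tau W_1=\tau(s_0)+LI$ for some $I\in\mathcal I_{32}$. By (8) at the points $xu_{s_0}$ and $xu_{\tau(s_0)}$, condition (9) holds for $W_1$ and $B=K$. So (10) holds at some $s=s_0+r\in W_1$ with $xu_s\in K$. But $z\hat\ell u_s=z'u_s\cdot u_{-r}vu_r$, which contradicts (7). This proves the claim.

Whether or not $v\in U$, its entries now satisfy
$$v_{11}-v_{22}=O(T^{-1}),\qquad v_{21}=O(T^{-2}),\qquad v_{12}=O(1).$$
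Since $\det v=1$ and $s_0=O(T)$, formula (6) shows that $e_i=a_{-t_i}u_{s_0}vu_{-s_0}a_{t_i}$ tends to $e$. Finally, $za_{t_i}\ell_i=z\hat\ell a_{t_i}=z'a_{t_i}e_i$. ∎

For $n\ge1$ let $\mathcal D_n=\{\beta\in G:[\Gamma:\Gamma\cap\beta^{-1}\Gamma\beta]\le n\}$. The index is the number of cosets $\Gamma g$ in $\Gamma\beta\Gamma$, so $\mathcal D_n\mathcal D_{n'}\subset\mathcal D_{nn'}$. By normality, $\Gamma_0\mathcal D_n\Gamma_0=\mathcal D_n$.

**Lemma A.6.** *The set $\mathcal D_n$ is countable. There is $r_n>0$ such that $d(\beta g,\beta'g)\ge r_n$ for all $g\in G$ and all distinct $\beta,\beta'\in\mathcal D_n$.*

*Proof.* Fix $\gamma_1,\gamma_2\in\Gamma$ with distinct axes. Each $\beta\in\mathcal D_n$ conjugates $\gamma_1^{n!}$ and $\gamma_2^{n!}$ into $\Gamma$, and is determined by the two images. So $\mathcal D_n$ meets every compact set in finitely many points. If $d(\beta g,\beta'g)\le1$, bi-invariance lets us assume that $g,\beta g\in F$. This leaves finitely many pairs $(\beta,\beta')$, and the bound follows from the compactness of $F$. ∎

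**Proof of Proposition 2.4.** Let $x=\Gamma g$ satisfy Lemma A.5, and let $z=\Gamma g'\in\Phi(x)$. We first show that
$$\mathrm{dist}(g'a_t,\ \mathcal D_k\,ga_t)\to0\qquad(t\to\infty).\tag{11}$$
Let $t_i\to\infty$. After passing to a subsequence, there are $\alpha_i,\alpha_i'\in\Gamma_0$ such that $g_i=\alpha_iga_{t_i}\to\bar g$ and $g_i'=\alpha_i'g'a_{t_i}\to\bar g'$. Put $\bar\beta=\bar g'\bar g^{-1}$. The distance from $g'a_{t_i}$ to $(\alpha_i')^{-1}\bar\beta\alpha_i\,ga_{t_i}$ tends to $0$. So it suffices to prove that $\bar\beta\in\mathcal D_k$.

Given $\gamma_0,\dots,\gamma_k\in\Gamma$, we must find $j\ne j'$ with $\bar\beta\gamma_j\gamma_{j'}^{-1}\bar\beta^{-1}\in\Gamma$. The stabilizer of $\bar g(\infty)$ has infinite index in $\Gamma$. After multiplying all the $\gamma_j$ on the right by one element of $\Gamma$, we may therefore assume that none of them fixes $\bar g(\infty)$.

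Apply Lemma A.5 to each of the sequences $\ell_{j,i}=g_i^{-1}\gamma_jg_i$. Since $\Phi(x)$ has only $k$ points, there are $j\ne j'$ such that $d(za_{t_i}\ell_{j,i},za_{t_i}\ell_{j',i})\to0$ along a subsequence. Thus
$$\ell_{j,i}\,e_i\,\ell_{j',i}^{-1}\in\Gamma_{za_{t_i}}=(g_i')^{-1}\Gamma g_i'\quad\text{for some }e_i\to e.$$
As $\Gamma$ is closed, passing to the limit gives $\bar\beta\gamma_j\gamma_{j'}^{-1}\bar\beta^{-1}\in\Gamma$. This proves (11).

By Lemma A.6, for large $t$ there is a unique $\beta\in\mathcal D_k$ with $d(g'a_t,\beta ga_t)<r_k/2$. It is locally constant in $t$, hence constant. So $a_{-t}(\beta g)^{-1}g'a_t\to e$, which means that
$$g'=\beta gu_q\quad\text{for some }q\in\mathbb R.$$
By Lemma A.6 again, such a representation with $\beta\in\bigcup_n\mathcal D_n$ is unique. Hence $\Gamma\beta\Gamma$ and $q$ are well-defined Borel functions of $(x,z)$. They are flow-invariant, so they are $\mu$-a.e. constant.

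Finally, exchanging the two coordinates gives $g=\beta'g'u_{q'}$ with $\beta'\in\bigcup_n\mathcal D_n$. Then $g=\beta'\beta gu_{q+q'}$, and uniqueness gives $\beta'=\beta^{-1}$. So $\beta\in\mathrm{Comm}(\Gamma)$. ∎
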